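\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sgn}{\operatorname{sign}}

\begin{document}
\title[Multivariate dual representation]{A short proof of the dual representation of preferences over multivariate risks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Galichon and Henry's representation of comonotonic independent preferences over random vectors by weighted sums of optimal transport quantiles. Necessity follows from one differentiation and one shift by a sure amount, and sufficiency from a Taylor expansion at the reference distribution. The original statement is false as printed, and we amend it in two places. The derivative in the smoothness axiom must not vanish on all sure prospects, and the sign condition on the weights must be replaced by positivity along increases of the quantile. Counterexamples show that both amendments are needed. Under ordinary monotonicity, the original axioms suffice and the weights are nonnegative.
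\end{abstract}

\maketitle

{\footnotesize \textbf{JEL subject classification}: D81, C61, D63}

\section*{Introduction}

In the dual theory of Yaari \cite{Yaari}, a decision maker who respects stochastic dominance, and whose rankings survive mixing with a comonotonic prospect, ranks prospects by a weighted average of their quantiles. Galichon and Henry \cite{GH} carried this theory over to random vectors. Their quantiles are optimal transport maps from a reference distribution $\mu$, and their notion of comonotonicity is that of Ekeland, Galichon and Henry \cite{EGH}. The resulting functionals are used to measure multi-attribute inequality (see \cite{FHPR} and the survey \cite{guide}). In dimension one, Dentcheva and Ruszczy\'nski \cite{DR} derive the dual theory from a separation argument on the cone of quantile functions. In higher dimensions, the only proof we know of is the original one.

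That proof begins by differentiating the comonotonic independence axiom. This produces a weighted sum of quantiles that respects weak preference, and we keep this idea. The longer part of the original proof then shows that equal weighted sums imply indifference, by means of perturbations along gradient fields and a nondegeneracy argument by contradiction. We replace that part with one remark: a strict preference survives a small sure shift, and a sure shift changes the weighted sum by a known amount. For the converse, \cite{GH} assert that weighted sums of quantiles are Lipschitz, which can fail in dimension two, and they exhibit no point of differentiability. We show in a few lines that any prospect with distribution $\mu$ is such a point.

Theorem~1 of \cite{GH} cannot be proved word for word, because it is false. Its weights are required to be nonpositive, which contradicts monotonicity. This looks like a misprint, but reversing the sign does not repair the statement. In dimension two, the axioms allow preferences that have a representation but none with nonnegative weights. They also allow preferences with no representation at all. Our amended theorem is an equivalence. It holds in every dimension and for every reference distribution considered in \cite{GH}, and it covers every preference that satisfies the original axioms and has a representation.

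Section~\ref{sec:quantiles} collects what we need on quantiles and comonotonicity. Section~\ref{sec:representation} states the theorem, and Section~\ref{sec:amendments} explains why the amendments cannot be avoided. A conclusion follows. The complete proof of the theorem occupies Sections~\ref{app:comonotone} and~\ref{app:main} of the appendix and does not depend on the counterexamples.

\subsection*{Notation and basic definitions}

Prospects are elements of $L^2_d$, the space of square integrable $\R^d$-valued random vectors on a non-atomic probability space $(S,\mathcal F,\mathbb P)$. The reference distribution $\mu$ on $\R^d$ is absolutely continuous and has finite second moments. The space $L^2(\mu)$ consists of $\R^d$-valued functions and has scalar product $\langle\cdot,\cdot\rangle$. We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for all $L^2$ norms, and $=_d$ for equality in distribution. Inequalities and positive parts of vectors are componentwise. Vectors of $\R^d$, such as $\one=(1,\dots,1)$, are identified with sure prospects. A functional $\gamma$ has Fr\'echet gradient $D\in L^2_d$ at $Z$ if $\gamma(Z+h)=\gamma(Z)+\E[D\cdot h]+o(\|h\|)$.

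\section{Quantiles and comonotonicity of random vectors}\label{sec:quantiles}

\subsection{Quantiles}

We rely on three textbook results.

\begin{itemize}
\item[(B)] \emph{Brenier's theorem} (\cite{Brenier}; Theorem~2.12 of \cite{V03}). For $X\in L^2_d$, there is a $\mu$-a.e.\ unique gradient $Q_X$ of a lower semi-continuous convex function that maps $\mu$ to the distribution of $X$. Among pairs $U'=_d\mu$, $X'=_dX$ on any probability space, $\E[U'\cdot X']$ is maximal, or equivalently $\|X'-U'\|$ is minimal, exactly when $X'=Q_X(U')$ a.s.
\item[(S)] \emph{Stability.} The map $X\mapsto Q_X$ is continuous from $L^2_d$ to $L^2(\mu)$. (Corollary~5.23 of \cite{V09} gives convergence in measure, and $\|Q_X\|=\|X\|$.)
\item[(M)] \emph{Moreau regularization} (Propositions~2.6 and~2.11 of \cite{Brezis}). For a proper lower semi-continuous convex function $V$, there are functions $V_n$ on $\R^d$ with Lipschitz gradients such that $|\nabla V_n|\le|\nabla V|$ and $\nabla V_n\to\nabla V$ wherever $V$ is differentiable.
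\end{itemize}

\begin{definition}[$\mu$-quantile and dominance]
The map $Q_X$ is the $\mu$-quantile of $X$. We say that $X$ $\mu$-dominates $Y$ if $Q_X\ge Q_Y$ $\mu$-a.e., and that it does so strictly if in addition $Q_X\neq Q_Y$ in $L^2(\mu)$.
\end{definition}

Strict dominance is not defined in \cite{GH}. One could instead ask for strict inequality a.e.\ in every coordinate. The results below then hold with the same proofs, once Definition~\ref{def:positive} is read in the same way.

\subsection{Comonotonicity}

Let $\varrho_\mu(X)=\sup\{\E[X\cdot U]:U=_d\mu\}$.

\begin{definition}[$\mu$-comonotonicity]
Prospects $X_1,\dots,X_m$ are $\mu$-comonotonic if $\varrho_\mu(\sum_iX_i)=\sum_i\varrho_\mu(X_i)$.
\end{definition}

The next proposition is familiar in substance from \cite{EGH,GH}. We include a proof, because the state space need not carry any $U=_d\mu$ with $Z=Q_Z(U)$ exactly. For instance, $Z$ may generate $\mathcal F$ and take its values on a line in the plane.

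\begin{proposition}\label{prop:comonotone}
\begin{itemize}
\item[(a)] For $Z\in L^2_d$ and $\varepsilon>0$, there is $U=_d\mu$ on $S$ with $\|Z-Q_Z(U)\|\le\varepsilon$.
\item[(b)] Prospects $X_1,\dots,X_m$ are $\mu$-comonotonic if and only if they have the joint distribution of $Q_{X_1}(U),\dots,Q_{X_m}(U)$ with $U=_d\mu$. In that case, $\sum_ia_iX_i$ has $\mu$-quantile $\sum_ia_iQ_{X_i}$ for all $a_i\ge0$.
\end{itemize}
\end{proposition}

\section{The Representation Theorem}\label{sec:representation}

The three axioms of \cite{GH} on a preference relation $\succsim$ over $L^2_d$ are the following.

\vskip5pt\noindent\textbf{Axiom $1'$.} Some continuous functional $\gamma$ represents $\succsim$ and has a Fr\'echet gradient $D\neq0$ at some prospect $Z$.

\vskip5pt\noindent\textbf{Axiom $2'$.} When $X$ $\mu$-dominates $Y$, we have $X\succsim Y$. When the dominance is strict, $X\succ Y$.

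\vskip5pt\noindent\textbf{Axiom $3'$.} For $\mu$-comonotonic $X,Y,W$ with $X\succsim Y$, and for $\alpha\in[0,1]$, we have $\alpha X+(1-\alpha)W\succsim\alpha Y+(1-\alpha)W$.

\vskip5pt
Axiom~$2'$ makes prospects with the same distribution indifferent. Our first amendment asks that some sure payment have a first order effect at $Z$.

\vskip5pt\noindent\textbf{Axiom $1''$.} Axiom~$1'$ holds with $\E D\neq0$.

\vskip5pt
The second amendment concerns the weights. For $\phi\in L^2(\mu)$ and $U=_d\mu$, put
\[
\Gamma_\phi(X)=\E[Q_X(U)\cdot\phi(U)]=\langle\phi,Q_X\rangle .
\]

\begin{definition}[$\mu$-positive weights]\label{def:positive}
A weight $\phi\in L^2(\mu)$ is $\mu$-positive if $\langle\phi,Q_X-Q_Y\rangle>0$ whenever $X$ strictly $\mu$-dominates $Y$.
\end{definition}

Any weight whose components are positive a.e.\ is $\mu$-positive.

\begin{theorem}[Representation]\label{thm:main}
A preference relation on $L^2_d$ satisfies Axioms~$1''$, $2'$ and~$3'$ if and only if it is represented by $\Gamma_\phi$ for some $\mu$-positive $\phi\in L^2(\mu)$. If the gradient $D$ in Axiom~$1''$ is nonnegative, then $\phi$ can be chosen nonnegative.
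\end{theorem}

The ``if'' part delivers Axiom~$1''$, and hence Axiom~$1'$. So, among preferences satisfying the original axioms, Axiom~$1''$ singles out exactly those that have a representation. It holds automatically in two natural cases.

\begin{corollary}\label{cor:original}
Let $\succsim$ satisfy Axioms~$1'$, $2'$ and~$3'$.
\begin{itemize}
\item[(a)] Suppose that $X\ge Y$ a.s.\ implies $X\succsim Y$, as is always the case when $d=1$. Then $\succsim$ is represented by $\Gamma_\phi$ for some $\phi\ge0$.
\item[(b)] Suppose that the functional in Axiom~$1'$ is the certainty equivalent, that is, $X\sim\gamma(X)\one$ for all $X$. Then $\succsim$ is represented by some $\Gamma_\phi$.
\end{itemize}
\end{corollary}

\section{Necessity of the amendments}\label{sec:amendments}

\subsection{The sign of the weights}

Theorem~1 of \cite{GH} states that Axioms~$1'$, $2'$ and~$3'$ are equivalent to representation by $\Gamma_\phi$ with $\phi\le0$. No preference satisfying the axioms has such a representation, since $\one\succ0$ while $\Gamma_\phi(\one)\le0=\Gamma_\phi(0)$. The opposite sign is available exactly under a quantitative form of dominance, which the axioms do not imply.

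\begin{proposition}\label{prop:sign}
\begin{itemize}
\item[(a)] Let $\phi$ be $\mu$-positive. The preference represented by $\Gamma_\phi$ is also represented by $\Gamma_\theta$ for some nonnegative $\theta\in L^2(\mu)$ if and only if there is a constant $C\ge0$ such that
\[
\Gamma_\phi(X)-\Gamma_\phi(Y)\le C\|(Q_X-Q_Y)^+\|\quad\text{for all }X,Y.
\]
\item[(b)] For $\mu$ uniform on $[0,1]^2$, the weight
\[
\phi(x,y)=\big(1+6x(1-x),\ 1+6(1-2x)(1-y)\big)
\]
is $\mu$-positive and violates this condition.
\end{itemize}
\end{proposition}

\subsection{The smoothness axiom}

The proof in \cite{GH} argues that a nonzero gradient $D$ cannot be orthogonal to all quantiles. In fact it can, and the representation may then fail.

\begin{proposition}\label{prop:smooth}
Let $\mu$ be the distribution of two independent variables with density $\frac12e^{-|s|}$. There is a preference relation satisfying Axioms~$1'$, $2'$ and~$3'$ that is not represented by $\Gamma_\phi$ for any $\phi\in L^2(\mu)$.
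\end{proposition}

The example exploits the sensitivity of transport maps to rotations of a discrete target, a phenomenon known from \cite{MDC}. We construct a comonotonic additive functional whose response to a rotation of size $t$ has order $t\log(1/t)$. An increasing transformation then turns this response into a nonzero derivative and hides everything of order $t$, including a weight that is not square integrable.

\section{Conclusion}

Once the derivative is required to register a sure payment, the multivariate dual representation follows from a short argument that uses only the existence, stability and smooth approximation of transport maps. The weights are nonnegative for decision makers who prefer more in every state. Under quantile dominance alone, they need only be positive along increases of the quantile.

\appendix

\section{Proofs of the results}

\subsection{Proof of Proposition~\ref{prop:comonotone}}\label{app:comonotone}

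(a) Partition $\R^d$ into cubes $C$ of diameter $\varepsilon$. Each event $\{Z\in C\}$ is non-atomic and has probability $\mu(Q_Z\in C)$. When this is positive, define $U$ on that event so that its conditional distribution is $\mu(\,\cdot\mid Q_Z\in C)$. Then $U=_d\mu$ and $|Z-Q_Z(U)|\le\varepsilon$ a.s.

(b) By (a) and (B), $\varrho_\mu(X)=\int u\cdot Q_X(u)\,d\mu(u)$. A nonnegative combination of gradients of convex functions is again one, which gives the ``if'' part and the last claim. Conversely, let the $X_i$ be $\mu$-comonotonic. On an extension of the probability space, take $U'=_d\mu$ optimally coupled with $\sum_iX_i$. The inequalities $\E[X_i\cdot U']\le\varrho_\mu(X_i)$ add up to an equality. So each is an equality, and $X_i=Q_{X_i}(U')$ by (B). \hfill$\square$

\subsection{Proof of Theorem~\ref{thm:main}}\label{app:main}

\emph{Necessity.} Let $\gamma$, $Z$ and $D$ be as in Axiom~$1''$. Choose $U_n=_d\mu$ with $\|Z-Q_Z(U_n)\|\le1/n$, and write $\E[D\mid U_n]=\phi_n(U_n)$. The $\phi_n$ are bounded in $L^2(\mu)$, so along a subsequence they converge weakly to some $\phi$. This $\phi$ has mean $\E D$, and it is nonnegative if $D$ is.

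Let $X\succsim Y$. Put $X_n=\frac1nQ_X(U_n)+(1-\frac1n)Q_Z(U_n)$, and define $Y_n$ likewise. Since only distributions matter, $Q_X(U_n)\succsim Q_Y(U_n)$, and Axiom~$3'$ gives $X_n\succsim Y_n$. Both $X_n$ and $Y_n$ are within $O(1/n)$ of $Z$, so
\[
0\le n\big(\gamma(X_n)-\gamma(Y_n)\big)=\langle\phi_n,Q_X-Q_Y\rangle+o(1).
\]
In the limit, $\Gamma_\phi(X)\ge\Gamma_\phi(Y)$.

Now let $X\succ Y$. By continuity, $X-\varepsilon\E D\succsim Y$ for some $\varepsilon>0$, and therefore
\[
\Gamma_\phi(Y)\le\Gamma_\phi(X-\varepsilon\E D)=\Gamma_\phi(X)-\varepsilon|\E D|^2<\Gamma_\phi(X).
\]
Hence $\Gamma_\phi$ represents $\succsim$, and $\phi$ is $\mu$-positive by Axiom~$2'$.

\emph{Sufficiency.} Let $\phi$ be $\mu$-positive. Axiom~$2'$ is immediate, Axiom~$3'$ follows from Proposition~\ref{prop:comonotone}(b), and $\Gamma_\phi$ is continuous by (S). It remains to find a gradient with nonzero mean.

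Let $G$ be the closure in $L^2(\mu)$ of the linear space of Lipschitz gradients $\nabla f$. By (M) and dominated convergence, $G$ contains every quantile. Projecting $\phi$ on $G$ therefore leaves $\Gamma_\phi$ unchanged, and we may assume $\phi\in G$. Fix $U=_d\mu$. For $h\in L^2_d$, let $k=Q_{U+h}(U)-U$. Then
\[
U+k=_dU+h,\qquad \|k\|\le\|h\|,\qquad \Gamma_\phi(U+h)-\Gamma_\phi(U)=\E[\phi(U)\cdot k],
\]
where the inequality comes from (B). If $\nabla f$ is $L$-Lipschitz, expanding both sides of $\E f(U+k)=\E f(U+h)$ around $U$ gives $|\E[\nabla f(U)\cdot(k-h)]|\le L\|h\|^2$. Hence
\[
|\E[\phi(U)\cdot(k-h)]|\le2\|\phi-\nabla f\|\,\|h\|+L\|h\|^2 .
\]
As $\|\phi-\nabla f\|$ can be made arbitrarily small, the left side is $o(\|h\|)$. So $\Gamma_\phi$ has gradient $\phi(U)$ at $U$. Its mean is nonzero because $\langle\phi,\one\rangle>0$. \hfill$\square$

\vskip5pt
The space $G$ is the tangent space of Wasserstein calculus, and comparisons of two couplings through smooth test functions are standard there (see Chapter~8 of \cite{AGS}, and \cite{GT}).

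\subsection{Proof of Corollary~\ref{cor:original}}

(a) Monotonicity gives $\E[D\cdot h]\ge0$ for all $h\ge0$. So $D\ge0$, and $\E D\ne0$ because $D\neq0$. When $d=1$, $X\ge Y$ a.s.\ implies $Q_X\ge Q_Y$, so monotonicity follows from Axiom~$2'$.

(b) Mixing $2Z\sim\gamma(2Z)\one$ equally with $2s\one$ gives $Z+s\one\sim(\frac12\gamma(2Z)+s)\one$. Multiples of $\one$ are strictly ranked, so $\gamma(Z+s\one)=\frac12\gamma(2Z)+s$ and $\E D\cdot\one=1$.

In both cases Theorem~\ref{thm:main} applies. \hfill$\square$

\subsection{Proof of Proposition~\ref{prop:sign}}\label{app:sign}

We begin with a remark. Suppose that $\Gamma$ and $\Gamma'$ represent the same preference, are linear on multiples of $\one$, and that $\one\succ0$. Since $X\sim(\Gamma(X)/\Gamma(\one))\one$ for every $X$, the functional $\Gamma'$ is a positive multiple of $\Gamma$.

(a) Necessity follows from this remark and the Cauchy--Schwarz inequality. Conversely, suppose that $\langle\phi,\cdot\rangle$ is dominated by the sublinear functional $F\mapsto C\|F^+\|$ on the linear space of differences of quantiles. By the Hahn--Banach theorem, it extends to $L^2(\mu)$ with the same bound. The extension is continuous and is nonpositive when $F\le0$. It therefore equals $\langle\theta,\cdot\rangle$ for some $\theta\ge0$.

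(b) A difference of quantiles is $\nabla f$ for some $f$ in the Sobolev space $H^1((0,1)^2)$. Integration by parts gives
\[
\langle\phi,\nabla f\rangle=\int(\partial_xf+\partial_yf)\,d\mu+6\int_0^1(2x-1)f(x,0)\,dx,
\]
where $f(\cdot,0)$ is the trace. If $\nabla f\ge0$, the trace is nondecreasing and the last integral is nonnegative. So $\phi$ is $\mu$-positive.

The function $f_n(x,y)=x(1-y)^n$ becomes convex on the square when a large multiple of $x^2+y^2$ is added. Thus $\nabla f_n$ is a difference of quantiles. We have $\langle\phi,\nabla f_n\rangle=\frac12+\frac1{n+1}$, whereas $\|(\nabla f_n)^+\|=(2n+1)^{-1/2}\to0$. \hfill$\square$

\subsection{Proof of Proposition~\ref{prop:smooth}}

Fix $U=_d\mu$. Put $Z_i=\sgn U_i$ and $K_i=\kappa(U_i)$, where $\kappa(s)=1-e^{-|s|}$ and $\sgn 0=1$. The variables $Z_1,Z_2,K_1,K_2$ are independent, the $K_i$ are uniform on $[0,1]$, and $Z=Q_Z(U)$. Let
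\[
w=1_{\{U_2>0\}}\log(1/K_1),\qquad v=1_{\{1<U_1<2\}}(U_1-1)^{-1/2}.
\]
Then $w$ is square integrable, while $v$ is integrable but not square integrable. Writing $Q=(Q_1,Q_2)=Q_X(U)$, consider the preference represented by
\[
\Lambda(X)=\E[(1+w+v)Q_1+Q_2].
\]

\emph{Step 1: all claims except differentiability.} The component $Q_1$ is nondecreasing in $U_1$, so its values on $1<U_1<2$ lie between its Lebesgue averages in $U_1$ over $(0,1)$ and over $(2,3)$. Hence there is a constant $C$ such that, for every $c\in\R$ and every function $a\ge0$ of $U_1$ vanishing outside $(1,2)$,
\begin{equation}\label{eq:local}
\E[a\,|Q_1-c|]\le C\,\E[a]\;\E[\,|Q_1-c|\,;\,0<U_1<3].
\end{equation}
With $c=0$, this shows that $\Lambda$ is finite. It also shows that $\Lambda$ is the limit, uniformly on bounded sets, of the continuous functionals obtained by truncating $v$. So $\Lambda$ is continuous. Axioms~$2'$ and~$3'$ hold because $\Lambda$ is linear in the quantile, with positive weights.

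If some $\Gamma_\phi$ represented this preference, it would be a positive multiple of $\Lambda$, by the remark in Section~\ref{app:sign}. Testing on the prospects $(1_{\{U_1>s\}},0)$, $s\in\R$, would make $\E[1+w+v\mid U_1]$ a multiple of $\E[\phi_1(U)\mid U_1]$. This is impossible, since $v$ is not square integrable.

\emph{Step 2: perturbations of $Z$.} Let $X=Z+h$ with $t=\|h\|\to0$. All error terms below are uniform in $h$. Decompose
\[
Q=Z+\Delta+R,\qquad\text{where } T=\sgn Q,\quad\Delta=T-Z,\quad R=Q-T,
\]
and write $z^\perp=(-z_2,z_1)$. The pair $(Q,T)$ is distributed as $(X,\sgn X)$. Moreover $|X-\sgn X|\le|h|$, and $\sgn X=Z$ unless $|h|\ge1$, which has probability at most $t^2$. Therefore
\begin{equation}\label{eq:basic}
\begin{gathered}
\|R\|\le t,\qquad |\E T|+|\E[T_1T_2]|=O(t^2),\\
\E[T^\perp\cdot R]=\E[Z^\perp\cdot h]+O(t^2).
\end{gathered}
\end{equation}
Let $p=\E[\Delta_1\mid U_2]$, $q=\E[\Delta_2\mid U_1]$ and $M=\|p\|+\|q\|$. By (S), $M\to0$. Since $T_1$ is nondecreasing in $U_1$, we have a.s.
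\begin{equation}\label{eq:layer}
\Delta_1=2\sgn(p)\,1_{\{Z_1p<0,\ K_1<|p|\}},
\end{equation}
and symmetrically for $\Delta_2$. It follows that $\E|\Delta|\le M$ and $\|\Delta\|^2\le2M$. By Markov's inequality,
\begin{equation}\label{eq:tail}
\E[\,|\Delta_2|\mid U_2=s]\le2\,\mathbb P(|q|>\kappa(s))\le2M^{4/3}\kappa(s)^{-4/3}.
\end{equation}
If $\Delta_1\Delta_2\ne0$ and $r>0$, then either $K_1,K_2\le r$, or $r<K_1<|p|$, or $r<K_2<|q|$. These cases have total probability at most $r^2+M^2/r$. Taking $r=M^{2/3}$ gives
\begin{equation}\label{eq:cross}
\E|\Delta_1\Delta_2|=O(M^{4/3}).
\end{equation}

\emph{Step 3: $M=O(t)$.} Write $Q_X=\nabla V$, and let $F(s)=\E[Q_1\mid U_2=s]$. The density $\frac12e^{-|s|}$ satisfies the integration by parts formula $\E f'(U_i)=\E[Z_if(U_i)]$. Thus $F(s)=\E[Z_1V(U_1,s)]$ is locally absolutely continuous, with
\[
F'(s)=\E[Z_1Q_2\mid U_2=s]=\E[Z_1R_2\mid U_2=s]+\E[Z_1\Delta_2\mid U_2=s].
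\]
We bound primitives of these two terms on each half-line, in $L^2(e^{-|s|}ds)$. The primitive of the first that vanishes at $0$ has norm $O(t)$, by Hardy's inequality $\int_0^\infty A^2e^{-s}ds\le4\int_0^\infty (A')^2e^{-s}ds$ for $A(0)=0$. By \eqref{eq:tail}, the primitive of the second that vanishes at $\pm1$ is $O(M^{4/3}(|s|^{-1/3}+|s|))$, so it has norm $O(M^{4/3})$.

Since $p=F(U_2)-\E[R_1\mid U_2]$, it follows that $p$ is within $O(t+M^{4/3})$ of a function of $Z_2$, and hence of $\E[p\mid Z_2]$. Put $\alpha=\E[Z_2\Delta_1]$ and $\beta=\E[Z_1\Delta_2]$. Then $\E[p\mid Z_2]=\E T_1+\alpha Z_2$. By \eqref{eq:basic} and symmetry,
\[
\|p-\alpha Z_2\|+\|q-\beta Z_1\|=O(t+M^{4/3}).
\]
Expanding $T_1T_2$ and using \eqref{eq:basic} and \eqref{eq:cross} gives $\alpha+\beta=O(t^2+M^{4/3})$. Integration by parts in the second variable gives $\E[Z_2Q_1]=\E[Z_2F(U_2)]=\E F'(U_2)=\E[Z_1Q_2]$, that is,
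\[
\alpha-\beta=\E[Z^\perp\cdot R]=O(t).
\]
Together these estimates give $M=O(t+M^{4/3})$. As $M\to0$, we obtain $M=O(t)$. In particular $\E[\Delta^\perp\cdot R]=O(t^{3/2})$, and \eqref{eq:basic} yields
\begin{equation}\label{eq:alpha}
2\alpha=\E[Z^\perp\cdot h]+O(t^{4/3}).
\end{equation}

\emph{Step 4: differentiability.} We now have $\E|Q-Z|=O(t)$ and $\E[wR_1]=O(t)$. By \eqref{eq:local} with $c=1$, and then by \eqref{eq:layer},
\[
\Lambda(X)-\Lambda(Z)=\E[w\Delta_1]+O(t)=\E\big[p\big(1+\log\tfrac1{|p|}\big);\,U_2>0\big]+O(t).
\]
The inequality $|p\log(t/|p|)|\le t+p^2/t$ lets us replace $1+\log(1/|p|)$ by $\log(1/t)$ at a cost of $O(t)$. Since $\E[p;\,U_2>0]=(\alpha+\E T_1)/2$, \eqref{eq:alpha} gives
\begin{equation}\label{eq:log}
\sigma:=\Lambda(Z+h)-\Lambda(Z)=\tfrac14\log(1/t)\,\E[Z^\perp\cdot h]+O(t).
\end{equation}
The term in $v$ contributes only $O(t)$, so \eqref{eq:log} also shows that $\Gamma_\phi$ is not Lipschitz for the positive square integrable weight $\phi(U)=(1+w,1)$.

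Let $g(s)=s/\log(e+1/|s|)$, with $g(0)=0$. This function is continuous and strictly increasing, so $\gamma=g(\Lambda-\Lambda(Z))$ is a continuous representation of the preference. If $|\sigma|\ge t$, then $t\le|\sigma|=O(t\log(1/t))$, so $\log(e+1/|\sigma|)=(1+o(1))\log(1/t)$. If $|\sigma|<t$, then $g(\sigma)$ and $\sigma/\log(1/t)$ are both $o(t)$. In either case,
\[
\gamma(Z+h)=\frac{\sigma}{\log(1/t)}+o(t)=\tfrac14\E[Z^\perp\cdot h]+o(t).
\]
Thus $\gamma$ has the nonzero Fr\'echet gradient $Z^\perp/4$ at $Z$, and Axiom~$1'$ holds. \hfill$\square$

\end{document}
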